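\documentclass{article}
\usepackage[a4paper,bottom=3.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bF}{\mathbf F}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\Tr}{\operatorname{Trace}}
\newcommand{\eucl}{\mathtt{eucl}}
\newcommand{\herm}{\mathtt{herm}}
\newcommand{\Wpal}{W_{\mathtt{pal}}}
\newcommand{\Wnonpal}{W_{\mathtt{nonpal}}}

\begin{document}
\title{Selfdual skew cyclic codes by Galois descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
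\maketitle

\begin{abstract}
Let $\bK/\bF$ be an extension of finite fields of degree $r$, and let $k$ be coprime to the characteristic.
Caruso and Drain put the selfdual skew cyclic codes of length $rk$ over $\bK$ in explicit bijection with certain families of linear subspaces.
We give a short proof of their theorem, which uses no structure theory of the Ore quotient ring.
The point is that a code is selfdual exactly when its space of roots is selfdual for the ordinary trace form; a normal basis and the Chinese remainder theorem do the rest.
We also recover the counting formula, and extend it to characteristic $2$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A cyclic code is determined by the roots of its generator polynomial, and selfduality can be read off from these roots.
Skew cyclic codes, defined by Boucher, Geiselmann and Ulmer~\cite{BGU} by means of Ore polynomials, form a much larger family, whose selfdual members were classified by Caruso and Drain~\cite{CD} using matrix algebras with involution.
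In this article we prove their classification by going back to roots.

Let $\bF$ be a finite field with $q$ elements and characteristic $p$, let $\bK$ be its extension of degree $r$, and write $\theta$ for the map $x \mapsto x^q$.
In the Ore ring $\bK[X;\theta]$, multiplication obeys the rule $X\kappa = \theta(\kappa)X$ for $\kappa \in \bK$.
A \emph{skew cyclic code} is a left ideal of $\bE_k := \bK[X;\theta]/(X^{rk}-1)$.
We identify $f = \sum_{0 \le i < rk} f_i X^i$ with the vector $(f_i) \in \bK^{rk}$, and we call a code \emph{selfdual} if it equals its orthogonal for the form $(f,g) \mapsto \sum_i f_i g_i$.

Boucher determined when such codes exist~\cite{Bou15} and counted them for $r=2$ and $\bF$ prime~\cite{Bou16}.
Batoul, Boucher and Boulanouar treated the case where $k=1$ and $\bF$ is prime~\cite{BBB}.
The theorem of~\cite{CD} covers every $k$ coprime to $p$ (the separable case).
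We assume this in the two statements below; selfdual codes then exist only for even $r$, and we write $r = 2s$.

The factorization of $Y^k-1$ over $\bF$ gives decompositions
\begin{equation}\label{eq:CRT}
\bA := \bF[Y]/(Y^k-1) = \prod_{l=1}^n \bF_l,
\qquad
\bB := \bK[Y]/(Y^k-1) = \prod_{l=1}^n \bK_l,
\end{equation}
where $\bF_l$ is a field and $\bK_l = \bK \otimes_{\bF} \bF_l$ has dimension $r$ over it.
Let $q_l$ be the cardinality of $\bF_l$ and $y_l$ the image of $Y$ in $\bF_l$.
The $\bK$-algebra involution $\sigma : Y \mapsto Y^{-1}$ of $\bB$ permutes the factors, say $\sigma(\bK_l) = \bK_{\tau(l)}$.
The fixed points of $\tau$ fall into two sets: $I_\eucl$, where $y_l = \pm 1$, and $I_\herm$, where $y_l \ne \pm 1$.
The other indices form a set $J$ of pairs $\{l,\tau(l)\}$, in each of which we single out one index $l$.

When $\tau(l) = l$, the space $\bK_l$ carries a nondegenerate form
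$(a,b) \mapsto \Tr_{\bK_l/\bF_l}(\zeta_l\, a\, \sigma(b))$,
with $\zeta = (\zeta_l)_l \in \bB$ given by Equation~\eqref{eq:zeta} below.
It is Euclidean for $l \in I_\eucl$ and Hermitian for $l \in I_\herm$.
Accordingly, we write $\mathcal S_\eucl(\bK_l/\bF_l)$ or $\mathcal S_\herm(\bK_l/\bF_l)$ for the set of its isotropic $\bF_l$-subspaces of dimension $s$.
For any $l$, we write $\mathcal V(\bK_l/\bF_l)$ for the set of all $\bF_l$-subspaces of $\bK_l$.

\begin{theorem}[{\cite[Theorem 1.1]{CD}}]\label{thm:main}
The selfdual skew cyclic codes in $\bE_k$ are in explicit bijection with $\Wpal \times \Wnonpal$, where
\begin{align*}
\Wpal &= \prod_{l \in I_\eucl} \mathcal S_\eucl(\bK_l/\bF_l) \times \prod_{l \in I_\herm} \mathcal S_\herm(\bK_l/\bF_l), \\
\Wnonpal &= \prod_{\{l,\tau(l)\} \in J} \mathcal V(\bK_l/\bF_l).
\end{align*}
\end{theorem}

Classical formulas of finite geometry turn this bijection into a count.

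\begin{theorem}[{\cite[Theorem 1.2]{CD}}]\label{thm:count}
Let $p$ be odd.
Then $\bE_k$ contains a selfdual skew cyclic code if and only if $k$ and $s$ are odd and $q \equiv 3 \pmod 4$.
In that case, the number of these codes is
$$\prod_{i=0}^{s-1} \big(q^i+1\big)
\times \prod_{l \in I_\herm} \prod_{i=0}^{s-1} \big(q_l^{i+1/2}+1\big)
\times \prod_{\{l,\tau(l)\} \in J} \; \sum_{d=0}^r \frac{(q_l^r-1)\cdots(q_l^{r-d+1}-1)}{(q_l^d-1)\cdots(q_l-1)}.$$
\end{theorem}

The proof of Theorem~\ref{thm:main} in~\cite{CD}, which is the only earlier one we know, begins by identifying $\bE_k$ with a product of matrix algebras, after solving a norm equation in each $\bK_l$.
It replaces the coordinatewise form by a reduced trace pairing, and follows the associated adjunction through this identification.
The adjunction comes out twisted, and a symmetric version of Hilbert's Theorem~90 is needed to find a form on $\bK_l$ that induces it.
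A last step passes from left ideals to subspaces and checks that orthogonals are preserved.

Our proof needs none of these steps.
Let $\bL$ be the extension of $\bK$ of degree $k$.
The vectors of $\bL^{rk}$ fixed by the skew shift are those of the shape $(v, \theta(v), \theta^2(v), \dots)$, and the coordinatewise form takes on two of them the value
$$\sum_{0 \le i < rk} \theta^i(u)\,\theta^i(v) = \Tr_{\bL/\bF}(uv).$$
By Galois descent, selfdual codes therefore correspond to the $\theta^r$-stable $\bF$-subspaces of $\bL$ that are selfdual for the trace form.
It only remains to write this form in a normal basis of $\bL/\bK$.
The element $\zeta$ is then the first row of a Gram matrix, so that its symmetry and its invertibility are automatic.
The resulting bijection is the same as in~\cite{CD} (see Remark~\ref{rem:same}).

The tools themselves are not new.
Root spaces go back to Ore~\cite{Ore}, and were applied to skew cyclic codes by Chaussade, Loidreau and Ulmer~\cite{CLU}.
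The work closest to our first step is that of Mart\'inez-Pe\~nas~\cite[Section~3]{MP}, who establishes the bijection between all skew cyclic codes and root spaces, uses the vectors above as parity checks, and characterizes root spaces by a Galois closure condition.
Micheli and Papikian~\cite[Theorem~4.2]{MiPa} generalize this bijection, describing root spaces by stability under a power of the Frobenius.
Our second step is the method of Ling and Sol\'e for selfdual quasi-cyclic codes~\cite{LS}, applied to a Hermitian form familiar from the theory of selfdual normal bases~\cite{BL}.
What we add is the observation that selfduality of a code is trace selfduality of its roots, and the deduction of Theorem~\ref{thm:main} from it.

\paragraph{Organization of the paper.}
Section~\ref{sec:bijection} contains the whole proof of Theorem~\ref{thm:main}, in every characteristic; it relies on none of the articles just cited.
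In Section~\ref{sec:count}, we deduce Theorem~\ref{thm:count} and its analogue for $p=2$.

\paragraph{Conventions and notations.}
\begin{itemize}
\item We set $N := rk$. The field $\bL \supset \bK$ has $q^N$ elements, and $\theta$ acts on it by $x \mapsto x^q$.
\item The \emph{trace form} of a finite extension $\bF'/\bF$ is $(u,v) \mapsto \Tr_{\bF'/\bF}(uv)$. It is nondegenerate.
\item A subspace or submodule is \emph{isotropic} if the ambient form vanishes identically on it, and \emph{selfdual} if it equals its orthogonal. For a nondegenerate form over a field, selfdual means isotropic and of half dimension.
\item Given an automorphism $\rho$ of $\bL$, an additive map $\Phi : \bL^N \to \bL^N$ is \emph{$\rho$-semilinear} if $\Phi(\lambda c) = \rho(\lambda)\Phi(c)$ for all $\lambda \in \bL$ and $c \in \bL^N$.
\item The $\bL$-span of a subset $U$ of $\bL^N$ is denoted by $\bL U$.
\end{itemize}

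\section{From skew cyclic codes to the trace form}\label{sec:bijection}

Until Subsection~\ref{ssec:CRT}, the positive integers $r$ and $k$ are arbitrary.

\subsection{Root spaces of selfdual codes}

We recall Galois descent for subspaces, together with its proof (see also \cite[Lemma~1]{Sti}).

\begin{lemma}\label{lem:descent}
Let $\rho$ be an automorphism of $\bL$ with fixed field $\bL_0$.
Let $\Phi$ be a $\rho$-semilinear map fixing each vector of some basis of $\bL^N$, and let $U_0$ be the $\bL_0$-span of this basis.
Then $U \mapsto \bL U$ and $M \mapsto M \cap U_0$ are inverse bijections between the $\bL_0$-subspaces of $U_0$ and the $\Phi$-stable $\bL$-subspaces of $\bL^N$.
Moreover $\dim_{\bL} \bL U = \dim_{\bL_0} U$.
\end{lemma}

\begin{proof}
In the given basis, $\Phi$ applies $\rho$ to each coordinate.
An $\bL$-subspace $M$ has a unique generator matrix $G$ in reduced row echelon form, and that of $\Phi(M)$ is $\rho(G)$.
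Hence $M$ is stable if and only if $G$ has entries in $\bL_0$.
Such matrices also classify the $\bL_0$-subspaces of $U_0$.
Finally, looking at the pivot columns, we see that a combination of the rows of such a matrix lies in $U_0$ exactly when its coefficients lie in $\bL_0$.
\end{proof}

For $f \in \bE_k$, we let $f(\theta)$ be the $\bF$-linear map $\bL \to \bL$, $v \mapsto \sum_i f_i\, \theta^i(v)$.

\begin{proposition}\label{prop:roots}
The maps
$$C \mapsto \bigcap_{f \in C} \ker f(\theta)
\qquad\text{and}\qquad
V \mapsto \{\, f \in \bE_k \mid f(\theta) \text{ vanishes on } V \,\}$$
are inverse bijections between the selfdual skew cyclic codes $C \subset \bE_k$ and the $\theta^r$-stable $\bF$-subspaces $V \subset \bL$ that are selfdual for the trace form.
\end{proposition}

\begin{proof}
We index the coordinates of $\bL^N$ by $\mathbb Z/N\mathbb Z$ and equip this space with the form $c \cdot c' = \sum_i c_i c'_i$.
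We define a $\theta$-semilinear map $S$ and a $\theta^r$-semilinear map $T$ by
$$S(c)_i = \theta(c_{i-1}), \qquad T(c)_i = \theta^r(c_i).$$
Let $\mathcal M$ be the set of selfdual $\bL$-subspaces of $\bL^N$ stable under both $S$ and $T$.
We describe $\mathcal M$ in two ways.

\smallskip\noindent\emph{Descent along $T$.}
The map $T$ fixes the standard basis, whose $\bK$-span is $\bK^N = \bE_k$.
By Lemma~\ref{lem:descent}, each $T$-stable subspace is $M = \bL C$ for a unique $\bK$-subspace $C$ of $\bE_k$, namely $C = M \cap \bE_k$.
On $\bE_k$, the map $S$ is left multiplication by $X$, so $M$ is $S$-stable if and only if $C$ is a left ideal.
Passing from $C$ to $M$ changes neither dimension nor isotropy.
Thus $C \mapsto \bL C$ is a bijection from selfdual skew cyclic codes onto $\mathcal M$.

\smallskip\noindent\emph{Descent along $S$.}
The $\bF$-linear injection $\varphi : \bL \to \bL^N$, $v \mapsto (\theta^i(v))_i$ satisfies
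$$S\varphi(v) = \varphi(v), \qquad
T\varphi(v) = \varphi(\theta^r(v)), \qquad
\varphi(u) \cdot \varphi(v) = \Tr_{\bL/\bF}(uv).$$
By the third identity, the image under $\varphi$ of an $\bF$-basis of $\bL$ has an invertible Gram matrix.
It is therefore a basis of $\bL^N$, and $S$ fixes its vectors by the first identity.
By Lemma~\ref{lem:descent}, each $S$-stable subspace is $M = \bL\varphi(V)$ for a unique $\bF$-subspace $V$ of $\bL$, namely $V = \varphi^{-1}(M)$, and $\dim_{\bL} M = \dim_{\bF} V$.
The second identity shows that $M$ is $T$-stable if and only if $V$ is $\theta^r$-stable, and the third that $M$ is isotropic if and only if $V$ is.
Thus $V \mapsto \bL\varphi(V)$ is a bijection from selfdual $\theta^r$-stable subspaces onto $\mathcal M$.

\smallskip
Suppose now that $C$ and $V$ correspond to the same $M \in \mathcal M$.
Since $M = M^\perp$, we have $v \in V$ if and only if $\varphi(v)$ is orthogonal to $C$, and $f \in C$ if and only if $f$ is orthogonal to $\varphi(V)$.
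As $f \cdot \varphi(v) = f(\theta)(v)$, these are the stated formulas.
\end{proof}

\subsection{The trace form in a normal basis}

We fix a normal basis $\omega_j = \theta^{rj}(\omega)$, $j \in \mathbb Z/k\mathbb Z$, of $\bL$ over $\bK$.
(Recall why one exists. A nonzero polynomial in $\theta^r$ of degree less than $k$ is a polynomial function of degree less than $q^N$, so it cannot vanish on all of $\bL$. The minimal polynomial of the $\bK$-linear map $\theta^r$ thus has degree $k = \dim_\bK \bL$, and we take for $\omega$ a cyclic vector.)

With $\bA = \bF[Y]/(Y^k-1)$ and $\bB = \bK[Y]/(Y^k-1)$ as before, we get a $\bK$-linear bijection
$$\psi : \bB \longrightarrow \bL, \qquad \sum_j a_j Y^j \mapsto \sum_j a_j \omega_j,$$
which turns multiplication by $Y$ into $\theta^r$.
For $a, b \in \bB$, we set
\begin{equation}\label{eq:zeta}
\langle a, b \rangle := \Tr_{\bB/\bA}\big(\zeta\, a\, \sigma(b)\big),
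\qquad\text{where}\quad
\zeta := \sum_j t_j Y^j, \quad t_j := \Tr_{\bL/\bK}(\omega_0\, \omega_j).
\end{equation}
Here $\Tr_{\bB/\bA}$ applies $\Tr_{\bK/\bF}$ to each coefficient.
Since the trace is invariant under $\theta^r$, we have $\Tr_{\bL/\bK}(\omega_i \omega_j) = t_{j-i} = t_{i-j}$.
In particular $\sigma(\zeta) = \zeta$, whence $\langle b, a \rangle = \sigma(\langle a, b \rangle)$.

\begin{proposition}\label{prop:module}
The pairing $\langle -,- \rangle$ is nondegenerate, and $\psi$ induces a bijection from the selfdual $\bA$-submodules of $\bB$ onto the selfdual $\theta^r$-stable $\bF$-subspaces of $\bL$.
\end{proposition}

\begin{proof}
The constant coefficient of $\langle a, b \rangle$ is
$$\Tr_{\bK/\bF}\Big(\sum_{i,j} t_{j-i}\, a_i b_j\Big) = \Tr_{\bL/\bF}\big(\psi(a)\,\psi(b)\big),$$
which proves nondegeneracy.
Replacing $b$ by $Y^j b$ multiplies $\langle a, b \rangle$ by $Y^{-j}$, so that
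\begin{equation}\label{eq:coeffs}
\langle a, b \rangle = \sum_j \Tr_{\bL/\bF}\big(\psi(a)\, \theta^{rj}(\psi(b))\big)\, Y^j.
\end{equation}
An $\bF$-subspace $U$ of $\bB$ is an $\bA$-submodule if and only if $\psi(U)$ is $\theta^r$-stable.
In this case, Equation~\eqref{eq:coeffs} gives $\psi(U^\perp) = \psi(U)^\perp$.
\end{proof}

\subsection{The explicit bijection}\label{ssec:CRT}

From now on, $k$ is coprime to $p$, and we have the decompositions~\eqref{eq:CRT}.
For $a, b \in \bB$ with components $a_{(l)}, b_{(l)} \in \bK_l$, the $l$-th component of $\langle a, b \rangle$ is $\langle a_{(l)}, b_{(\tau(l))} \rangle_l$, where
\begin{equation}\label{eq:local}
\langle -,- \rangle_l : \bK_l \times \bK_{\tau(l)} \longrightarrow \bF_l,
\qquad
\langle u, v \rangle_l = \Tr_{\bK_l/\bF_l}\big(\zeta_l\, u\, \sigma(v)\big).
\end{equation}
These pairings inherit from $\langle -,- \rangle$ their nondegeneracy and the symmetry $\langle v, u \rangle_{\tau(l)} = \sigma(\langle u, v \rangle_l)$.
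Hence every $\bF_l$-subspace $V_l \subset \bK_l$ has an orthogonal $V_l^\perp \subset \bK_{\tau(l)}$, and $V_l^{\perp\perp} = V_l$.
When $\tau(l) = l$, the involution $\sigma$ is trivial on $\bF_l = \bF[y_l]$ exactly when $y_l = y_l^{-1}$.
The form~\eqref{eq:local} is thus Euclidean for $l \in I_\eucl$ and Hermitian for $l \in I_\herm$.

We can now prove Theorem~\ref{thm:main}, in the following precise form.

\begin{theorem}\label{thm:explicit}
Let $r = 2s$.
Given a family in $\Wpal \times \Wnonpal$, complete it to $(V_1, \dots, V_n)$ by setting $V_{\tau(l)} := V_l^\perp$ for each pair $\{l, \tau(l)\} \in J$, and attach to it the set
$$\{\, f \in \bE_k \mid f(\theta) \text{ vanishes on } \psi(V_1 \times \dots \times V_n) \,\}.$$
This defines a bijection from $\Wpal \times \Wnonpal$ onto the set of selfdual skew cyclic codes in $\bE_k$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:roots} and~\ref{prop:module}, it suffices to list the selfdual $\bA$-submodules of $\bB$.
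The submodules are the products $V_1 \times \dots \times V_n$ of $\bF_l$-subspaces $V_l \subset \bK_l$, and such a product is selfdual if and only if $V_{\tau(l)} = V_l^\perp$ for all $l$.
If $\tau(l) = l$, this says that $V_l$ is isotropic of dimension $r/2$.
If $\tau(l) \ne l$, the conditions at $l$ and at $\tau(l)$ are equivalent; they leave $V_l$ arbitrary and determine $V_{\tau(l)}$.
\end{proof}

The same argument, applied to the index with $y_l = 1$, shows that there is no selfdual code when $r$ is odd.

\begin{remark}\label{rem:same}
Although the proof does not need it, let us check that the forms and the bijection are those of~\cite{CD}.
Let $\theta$ act on $\bB$ coefficientwise.
The construction of~\cite{CD} depends on the choice of two units $x, \zeta \in \bB$ such that
$$x\,\theta(x)\cdots\theta^{r-1}(x) = Y, \qquad \theta(\zeta) = x\,\sigma(x)\,\zeta, \qquad \sigma(\zeta) = \zeta.$$
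It uses the pairings~\eqref{eq:local} and sends a code $C$ to the components of $\bigcap_{f \in C} \ker f(x\theta) \subset \bB$.

Take our $\zeta$, which is a unit by nondegeneracy, and $x := \psi^{-1}(\theta(\omega))$.
Then $\psi$ turns the operator $x\theta$ into $\theta$.
Taking $r$-th powers gives the first relation.
By Equation~\eqref{eq:coeffs}, the operator $x\theta$ preserves $\langle -,- \rangle$, which is the second relation.
So this choice is admissible, and the two bijections agree.

Any other admissible choice $(x', \zeta')$ is covered as well.
Indeed $x' = x\,\theta(u)/u$ for some unit $u$, by Hilbert's Theorem~90, and replacing $\omega$ by $\psi(u)$ replaces $x$ by $x'$.
Once $x'$ is fixed, $\zeta'$ is determined up to a unit of $\bA$, which has no effect on orthogonals.
\end{remark}

\section{Existence and number of selfdual codes}\label{sec:count}

We keep the assumptions that $k$ is coprime to $p$ and $r = 2s$.
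As in~\cite{CD}, the passage from the bijection to the count rests on the following classical result; see \cite[Chapters 8, 10 and 11]{Tay}.

\begin{theorem}\label{thm:classical}
Consider a nondegenerate form on a space of dimension $2d$ over a field with $Q$ elements.
\begin{enumerate}
\item Suppose that $Q$ is odd and that the form is symmetric bilinear, with Gram determinant $\delta$. The number of selfdual subspaces is $\prod_{i=0}^{d-1}(Q^i+1)$ if $(-1)^d\delta$ is a square, and $0$ otherwise.
\item If the form is Hermitian, this number is $\prod_{i=0}^{d-1}(Q^{i+1/2}+1)$.
\item If the form is alternating, this number is $\prod_{i=1}^{d}(Q^i+1)$.
\end{enumerate}
\end{theorem}

\subsection{Existence}

We shall only need the discriminant of an untwisted trace form, which is given by Stickelberger's argument.

\begin{lemma}\label{lem:disc}
Let $p$ be odd.
The extension of $\bF$ of degree $2d$ has a subspace which is selfdual for the trace form if and only if $d$ is odd and $q \equiv 3 \pmod 4$.
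\end{lemma}

\begin{proof}
Let $(v_j)$ be a basis of the extension and $D := \det(\theta^i(v_j))_{0 \le i,j < 2d}$.
The Gram determinant of the trace form is $D^2 \neq 0$.
Since $\theta$ permutes the $2d$ rows cyclically, we have $\theta(D) = -D$, so $D^2$ is not a square in $\bF$.
By Theorem~\ref{thm:classical}, a selfdual subspace exists if and only if $(-1)^d$ is not a square in $\bF$ either, which is the stated condition.
\end{proof}

\begin{lemma}\label{lem:eucl}
If $k$ is odd, then $I_\eucl$ has a single element $l$, and $\bK_l$ is isometric to $\bK$ with its trace form.
\end{lemma}

\begin{proof}
For odd $k$, the conditions $y_l^k = 1$ and $y_l^2 = 1$ force $y_l = 1$.
Then $\bF_l = \bF$, $\bK_l = \bK$ and $\zeta_l = \sum_j t_j = \gamma^2$, where $\gamma := \sum_j \omega_j = \Tr_{\bL/\bK}(\omega)$ is a nonzero element of $\bK$.
Multiplication by $\gamma$ is the required isometry.
\end{proof}

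\begin{corollary}\label{cor:exist}
For odd $p$, there is a selfdual skew cyclic code in $\bE_k$ if and only if $sk$ is odd and $q \equiv 3 \pmod 4$.
\end{corollary}

\begin{proof}
A selfdual code yields a selfdual subspace of $\bL$ by Proposition~\ref{prop:roots}, so the condition is necessary by Lemma~\ref{lem:disc} with $d = sk$.
Conversely, if it holds, the only Euclidean factor of $\Wpal$ is nonempty by Lemma~\ref{lem:eucl} and Lemma~\ref{lem:disc} with $d = s$.
The other factors of $\Wpal \times \Wnonpal$ are never empty, and Theorem~\ref{thm:main} provides a code.
\end{proof}

\subsection{The counting formula}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The criterion is Corollary~\ref{cor:exist}.
When it holds, we multiply the cardinalities of the factors in Theorem~\ref{thm:main}.
There is a single Euclidean factor, and it has $q_l = q$.
This factor and the Hermitian ones are counted by Theorem~\ref{thm:classical}.
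The cardinality of $\mathcal V(\bK_l/\bF_l)$ is the sum of the Gaussian binomial coefficients appearing in the statement.
\end{proof}

We conclude with characteristic $2$, for which no count is given in~\cite{CD}.

\begin{proposition}
Let $p = 2$.
Then $\bE_k$ always contains selfdual skew cyclic codes.
Their number is given by the formula of Theorem~\ref{thm:count}, with the first product replaced by $\prod_{i=1}^{s-1}(q^i+1)$.
\end{proposition}

\begin{proof}
Only the Euclidean factor changes.
As $k$ is odd, Lemma~\ref{lem:eucl} reduces us to counting the selfdual subspaces of $\bK$ for the trace form.
Since $\Tr_{\bK/\bF}(a^2) = \Tr_{\bK/\bF}(a)^2$, the vectors orthogonal to themselves form the hyperplane $\bF^\perp$, which contains $\bF$ because $r$ is even.
A selfdual subspace lies in $\bF^\perp$, and therefore contains $\bF$.
These subspaces thus correspond to the selfdual subspaces of $\bF^\perp/\bF$, a nondegenerate alternating space of dimension $2s-2$, and Theorem~\ref{thm:classical} applies.
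\end{proof}

\begin{thebibliography}{BGU07}

\bibitem[BBB20]{BBB}
A.~Batoul, D.~Boucher and R.~D.~Boulanouar.
A construction of self-dual skew cyclic and negacyclic codes of length $n$ over $\mathbb F_{p^n}$.
In \emph{Arithmetic of Finite Fields (WAIFI 2020)}, Springer. hal-02904416.

\bibitem[BGU07]{BGU}
D.~Boucher, W.~Geiselmann and F.~Ulmer.
Skew-cyclic codes.
\emph{Appl. Algebra Engrg. Comm. Comput.}, 18:379--389, 2007.

\bibitem[BL90]{BL}
E.~Bayer-Fluckiger and H.~W.~Lenstra, Jr.
Forms in odd degree extensions and self-dual normal bases.
\emph{Amer. J. Math.}, 112:359--373, 1990.

\bibitem[Bou15]{Bou15}
D.~Boucher.
A note on the existence of self-dual skew codes over finite fields.
In \emph{Codes, Cryptology, and Information Security}, Lecture Notes in Comput. Sci. 9084, Springer, 2015.

\bibitem[Bou16]{Bou16}
D.~Boucher.
Construction and number of self-dual skew codes over $\mathbb F_{p^2}$.
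\emph{Adv. Math. Commun.}, 10:765--795, 2016.

\bibitem[CD24]{CD}
X.~Caruso and F.~Drain.
Selfdual skew cyclic codes.
arXiv:2410.12340, 2024.

\bibitem[CLU09]{CLU}
L.~Chaussade, P.~Loidreau and F.~Ulmer.
Skew codes of prescribed distance or rank.
\emph{Des. Codes Cryptogr.}, 50:267--284, 2009.

\bibitem[LS01]{LS}
S.~Ling and P.~Sol\'e.
On the algebraic structure of quasi-cyclic codes I: Finite fields.
\emph{IEEE Trans. Inform. Theory}, 47:2751--2760, 2001.

\bibitem[Mar17]{MP}
U.~Mart\'inez-Pe\~nas.
On the roots and minimum rank distance of skew cyclic codes.
\emph{Des. Codes Cryptogr.}, 83:639--660, 2017. arXiv:1511.09329.

\bibitem[MP26]{MiPa}
G.~Micheli and M.~Papikian.
Skew cyclic codes through Drinfeld modules.
arXiv:2609.32906, 2026.

\bibitem[Ore33]{Ore}
O.~Ore.
On a special class of polynomials.
\emph{Trans. Amer. Math. Soc.}, 35:559--584, 1933.

\bibitem[Sti90]{Sti}
H.~Stichtenoth.
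On the dimension of subfield subcodes.
\emph{IEEE Trans. Inform. Theory}, 36:90--93, 1990.

\bibitem[Tay92]{Tay}
D.~E.~Taylor.
\emph{The Geometry of the Classical Groups}.
Heldermann, Berlin, 1992.

\end{thebibliography}

\end{document}
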